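\documentclass[aps,prd,amsmath,amssymb,nofootinbib,twocolumn]{revtex4}
\newcommand{\RE}{R_\oplus}
\newcommand{\vm}{v_{\min}}
\newcommand{\Dv}{\hat v\!\cdot\!\nabla}

\begin{document}
\title{Halo-Independent Up-Down Asymmetry from Earth's Stopping of Dark Matter at Any Opacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the up-down asymmetry that the stopping of dark matter in the earth produces in directional detectors, keeping any number of collisions and the deflection in each of them. For contact interactions and a spherical earth, the asymmetry averaged over the position of the detector is an exact linear transform of the spectrum of downward recoils, with a kernel that does not depend on the halo. We enclose all positive moments of this kernel between explicit bounds, valid for any radial profile of density and composition. The relative gap between the bounds is at most of order $\sqrt{m_X/m_N}$ at every cross section, where $m_X$ and $m_N$ are the dark matter and nuclear masses. For the mean energy loss of a 100 MeV particle in a uniform earth it is below $2.5\%$. In the limit of light dark matter we obtain the asymmetry in closed form at any threshold. Detectors in opposite hemispheres could use it to constrain the cross section without knowing the local density or the speed distribution.
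\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) has so far been seen only through its gravity. Direct searches try to change this by recording the recoils that halo particles cause in underground targets. Most of them measure the recoil energy alone. Directional detectors also measure where the nucleus goes, and a network of such detectors in both hemispheres has been proposed~\cite{Cygnus,Stawell}.

The direction carries information that the energy does not. The motion of the earth through the halo makes the recoils strongly anisotropic~\cite{Spergel}, and simple statistics such as the mean cosine with respect to a given axis can reveal this~\cite{Morgan}. More generally, the directional rate is the Radon transform of the DM velocity distribution at the detector~\cite{Gondolo}. It therefore records whatever has happened to the particles on their way through the earth.

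Scattering in the earth was first studied as a source of diurnal modulation~\cite{Collar,Shoemaker}. Kouvaris~\cite{Kouvaris} proposed to look for it in the difference between downward and upward recoils. He estimated an effect of a few percent for DM near 1 GeV, assuming straight trajectories and continuous energy loss in a uniform earth with oxygen as the only scatterer. A Maxwellian halo was used both to compute the effect and to subtract the asymmetry due to the DM wind. Light DM, however, is deflected by a large angle in a typical collision. Deflection has since been included analytically for one collision~\cite{KCK} and by Monte Carlo methods for many~\cite{Damascus}. There are also approximate treatments with isotropic scattering in a flat earth~\cite{Cappiello} and with up to two reflections along a line~\cite{Verne2}, the latter accurate to $10$--$30\%$ in its range of validity. Most recently, Xing and Xia~\cite{Xing} solved the Boltzmann equation numerically, order by order in the number of collisions, for a uniform sphere with isotropic illumination. These works are aimed at non-directional rates, and their accuracy is judged by comparison with simulations. Proposals to extract the DM couplings from earth scattering~\cite{KEC,Kozynets} rely on simulations with a Maxwellian halo.

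In this paper we obtain the stopping asymmetry to all orders, with proven errors and with no halo model. We remove the wind by averaging over the position of the detector. What remains obeys an exact relation, Eq.~(\ref{main}), between two measurable spectra. The earth enters it only through the distribution of the fraction of energy that a particle keeps. We bound the moments of this distribution from both sides in Eq.~(\ref{bounds}), for any layered earth and any opacity. For light DM this leads to the closed form of Eq.~(\ref{theta}). We find that the formulas of Ref.~\cite{Kouvaris} overestimate the energy-weighted asymmetry by a factor of three at small cross sections, and that they miss a ceiling of order $\sqrt{m_X/m_N}$ at large ones.

Our tools come from neutron transport. Taking moments in energy is the classical way to treat slowing down at constant mean free path~\cite{Marshak}. The variational principles that we use, and the fact that spherical harmonic approximations give bounds, are due to Vladimirov, Kaplan, Davis and Buslik~\cite{Vladimirov,Kaplan,Davis,Buslik}. We rederive the form we need. Eliminating the halo between two spectra is in the spirit of Ref.~\cite{Fox}. To our knowledge the relation between the spectra, the explicit enclosure with a gap uniform in the cross section, and the closed form for the asymmetry are new. In section II we find how much energy DM leaves in the earth. In section III we turn this into the recoil asymmetry and discuss the results.

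\section{Nuclear Stopping to All Orders}

We take the earth to be a sphere of radius $\RE$ that contains nuclei of mass $m_i$ and mass number $A_i$ with number densities $n_i(r)$. The densities are piecewise continuous and bounded, and their sum is bounded away from zero. For contact spin-independent interactions the cross sections are $\sigma_i=\sigma_pA_i^2\mu_i^2/\mu_p^2$, where $\sigma_p$ is the DM-nucleon cross section and $\mu_i$, $\mu_p$ are reduced masses. The inverse mean free path is $\Gamma(r)=\sum_in_i\sigma_i$. We treat the nuclei as free and at rest, and we neglect form factors, gravity and the rotational speed of the earth. This is appropriate for $m_X$ from about $0.1$ GeV to a few GeV. The word ``exact'' will always refer to this model. For now the detector is at the surface. We will bound the effect of its depth in section III.

A collision changes the DM velocity from $\vec v$ to
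\begin{equation}
\vec v\,'=\frac{y_i\vec v+v\,\hat u}{1+y_i},\qquad y_i=\frac{m_X}{m_i},
\label{coll}
\end{equation}
where $\hat u$ is an isotropic unit vector. Every free flight leaves the earth with probability at least $\exp(-2\RE\max\Gamma)$, so each particle exits after finitely many collisions. Let $\zeta\le1$ be the ratio of its final to its initial kinetic energy.

The distribution of $\zeta$ does not depend on the halo, for two reasons. First, $\Gamma$ is independent of the speed and Eq.~(\ref{coll}) is homogeneous in it, so the initial speed affects neither the path nor $\zeta$. Second, by spherical symmetry the entry point and direction matter only through $\mu=\hat v\cdot\hat n$, where $\hat n$ is the upward vertical. A uniform beam from any direction hits a sphere with the same distribution $2|\mu|\,d|\mu|$. We denote averages over this universal distribution of $\zeta$ by $\langle\cdots\rangle$ and define, for $k>0$,
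\begin{equation}
a_k=1-\langle\zeta^k\rangle .
\end{equation}
In particular, $a_1$ is the fraction of the incident kinetic energy that stays in the earth.

To calculate $a_k$ we are free to choose an isotropic incident distribution $f_0(v)$. Let $f(\vec x,\vec v)$ be the steady distribution inside, and consider the flux weighted by the $k$-th power of the energy,
\begin{equation}
\psi(\vec x,\hat v)=\frac{\int_0^\infty v^{2k+3}f(\vec x,v\hat v)\,dv}{\int_0^\infty v^{2k+3}f_0(v)\,dv}.
\end{equation}
A collision moves a particle to a new direction and multiplies its weight by $(v'/v)^{2k}$. The Boltzmann equation therefore closes on $\psi$,
\begin{equation}
\Dv\psi+C\psi=0,\qquad \psi=1\ \text{ for } r=\RE,\ \mu<0 .
\label{boltz}
\end{equation}
The kernel of the collision operator $C$ depends only on the angle between the old and new directions. Hence $C$ is symmetric, and it multiplies spherical harmonics of degree $\ell$ by
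\begin{equation}
\Gamma_\ell(r)=\sum_in_i\sigma_i\int\frac{d\Omega_u}{4\pi}\Big[1-\Big(\frac{v'}{v}\Big)^{2k}P_\ell(\hat v\cdot\hat v')\Big].
\label{Gl}
\end{equation}
Since $|P_\ell|\le1$, we have $\Gamma_\ell\ge\Gamma_0>0$, so $C$ is positive and invertible. The series for $\psi$ in the number of collisions converges geometrically, and by induction its partial sums lie between 0 and 1. For $k=0$ the solution is $\psi=1$ (see also~\cite{Xing}). Comparing the outgoing with the incoming flux gives
\begin{equation}
a_k=2\int_0^1\mu\,[1-\psi(\RE,\mu)]\,d\mu .
\label{ak}
\end{equation}

We will need only $\Gamma_0$, $\Gamma_1$ and $\Gamma_2$. For $y_i\le1$ the variable $z=|y_i\hat v+\hat u|$ has density $z/(2y_i)$ on $[1-y_i,1+y_i]$, with $v'/v=z/(1+y_i)$ and $\hat v\cdot\hat v'=(z^2+y_i^2-1)/(2y_iz)$. The integrals are elementary, and for $k=1$ they give
\begin{align}
\Gamma_0&=\sum_in_i\sigma_i\frac{2y_i}{(1+y_i)^2},\qquad
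\Gamma_2=\sum_in_i\sigma_i\frac{1+2y_i}{(1+y_i)^2},\nonumber\\
\Gamma_1&=\sum_in_i\sigma_i\Big[1-\frac{4y_i(1+y_i^2/5)}{3(1+y_i)^2}\Big].
\label{G012}
\end{align}
For any fixed $k$ and small $y_i$, one has $\Gamma_0=2k\sum_in_i\sigma_iy_i$ and $\Gamma_1=\Gamma_2=\Gamma$, up to relative corrections of order $y_i$.

Let us now bound $a_k$ without solving Eq.~(\ref{boltz}). We introduce a volume and a surface scalar product,
\begin{align}
(g,h)&=\frac{1}{4\pi\RE^2}\int d^3x\int\frac{d\Omega_v}{4\pi}\,g\,h,\nonumber\\
[g,h]&=\frac{1}{4\pi\RE^2}\oint dS\int\frac{d\Omega_v}{4\pi}\,|\mu|\,g\,h .
\end{align}
If $p$ is even and $q$ is odd in $\hat v$, integration by parts along each chord gives
\begin{equation}
(\Dv p,q)+(p,\Dv q)=[p,sq],
\label{green}
\end{equation}
where $s$ is the sign of $\mu$. We split $\psi$ into its even and odd parts $\psi_\pm$. These are bounded, and so are their derivatives along chords, since $\Dv\psi_\pm=-C\psi_\mp$. On the surface we define $b=1-\psi_+$. The boundary condition then reads $s\psi_-=-b$, and Eq.~(\ref{ak}) becomes $a_k/4=[1,b]$.

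Setting $q=\psi_-$ in Eq.~(\ref{green}), we find for every even $p$
\begin{equation}
\frac{a_k}{4}=[1-p,b]+(p,C\psi_+)-(\Dv p,\psi_-).
\label{id1}
\end{equation}
The choice $p=\psi_+$ gives
\begin{equation}
\frac{a_k}{4}=[b,b]+(\psi_+,C\psi_+)+(\psi_-,C\psi_-).
\label{id2}
\end{equation}
Setting instead $p=\psi_+$ in Eq.~(\ref{green}), we find for every odd $q$
\begin{equation}
[1,sq]=[b,sq]+(\Dv q,\psi_+)-(q,C\psi_-).
\label{id3}
\end{equation}
We apply the Cauchy-Schwarz inequality to the right-hand sides of Eqs.~(\ref{id1}) and (\ref{id3}), using the positive form in Eq.~(\ref{id2}). The result is
\begin{align}
\frac{a_k}{4}&\le[1-p,1-p]+(p,Cp)+(\Dv p,C^{-1}\Dv p),\label{up}\\
\frac{4}{a_k}&\le\frac{[q,q]+(q,Cq)+(\Dv q,C^{-1}\Dv q)}{[1,sq]^2}.\label{low}
\end{align}

We build both trial functions from the regular solution of
\begin{equation}
u'=3\Gamma_1J,\qquad (r^2J)'=r^2\Gamma_0u,
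\label{ode}
\end{equation}
with $J(0)=0$ and $u(0)>0$. Both $u$ and $J$ are positive for $r>0$. Their ratio $Y=J/u$ satisfies
\begin{equation}
Y'=\Gamma_0-\frac{2Y}{r}-3\Gamma_1Y^2,\qquad Y(0)=0 .
\label{ric}
\end{equation}
We write $Y_\oplus$, $u_\oplus$ and $J_\oplus$ for the values at $\RE$. Integrating $(r^2uJ)'$ gives
\begin{equation}
\int_0^{\RE}(\Gamma_0u^2+3\Gamma_1J^2)\,r^2dr=\RE^2u_\oplus J_\oplus .
\label{energy}
\end{equation}

Take first $p=u(r)$. Then $\Dv p=\mu u'$ is a pure dipole, where $\mu$ now refers to the local radial direction. The right-hand side of Eq.~(\ref{up}) equals $(1-u_\oplus)^2/2+Y_\oplus u_\oplus^2$. Its minimum over the normalization of $u$ is $Y_\oplus/(1+2Y_\oplus)$.

Take next $q=3\mu J(r)$. Then $[1,sq]=J_\oplus$, $[q,q]=9J_\oplus^2/4$, and
\begin{equation}
\Dv q=\Big(J'+\frac{2J}{r}\Big)+2\Big(J'-\frac Jr\Big)P_2(\mu).
\end{equation}
For any regular $J$, Eq.~(\ref{low}) becomes
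\begin{align}
\frac4{a_k}\le\frac94+\int_0^{\RE}\frac{r^2dr}{\RE^2J_\oplus^2}&\bigg[3\Gamma_1J^2+\frac{(J'+2J/r)^2}{\Gamma_0}\nonumber\\
&+\frac{4(J'-J/r)^2}{5\Gamma_2}\bigg].
\label{lowJ}
\end{align}
For the solution of Eq.~(\ref{ode}), the first two terms of the integral add up to $1/Y_\oplus$ by Eq.~(\ref{energy}). To control the third we use the identity
\begin{equation}
r^2\Big(J'-\frac Jr\Big)^2=r^2\Big(J'+\frac{2J}r\Big)^2-(3rJ^2)' .
\label{hardy}
\end{equation}
It shows that $\int(J'-J/r)^2r^2dr\le\int\Gamma_0^2u^2r^2dr$, and by Eq.~(\ref{energy}) this is at most $\RE^2u_\oplus J_\oplus\max\Gamma_0$. Collecting both bounds, we arrive at
\begin{equation}
\boxed{\;2+\frac1{Y_\oplus}\le\frac4{a_k}\le\frac94+\frac{1+\epsilon}{Y_\oplus}\;}\qquad
\epsilon=\frac{4\max\Gamma_0}{5\min\Gamma_2}.
\label{bounds}
\end{equation}
This holds for every $k>0$, cross section, mass and radial profile. The lower limit on $4/a_k$ is what diffusion theory would give, but here it is an inequality that is valid even for a transparent earth.

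Two properties of $Y_\oplus$ follow directly from Eq.~(\ref{ric}). Let $\eta=\max_r\sqrt{\Gamma_0/3\Gamma_1}$. Then $Y'<0$ wherever $Y>\eta$. In addition, $(r^2Y)'\le r^2\Gamma_0$. Therefore
\begin{equation}
Y_\oplus\le\eta,\qquad Y_\oplus\le\frac1{\RE^2}\int_0^{\RE}\Gamma_0\,r^2dr .
\label{Ymax}
\end{equation}
The first inequality gives a ceiling on the stopping,
\begin{equation}
a_k\le\frac{4\eta}{1+2\eta}.
\label{ceil}
\end{equation}
It also shows that the two sides of Eq.~(\ref{bounds}) differ by the relative amount
\begin{equation}
\frac{\epsilon+Y_\oplus/4}{1+2Y_\oplus}\le\epsilon+\frac\eta4 .
\label{gap}
\end{equation}
Neither $\epsilon$ nor $\eta$ depends on $\sigma_p$. For light DM, $\epsilon=O(m_X/m_N)$ and $\eta\simeq\sqrt{2km_X/3m_N}$, where $m_N$ is a typical nuclear mass in the earth. The enclosure is thus tight at all opacities at once. The square root reflects the fact that an opaque earth sends most particles back after a few collisions. The same scaling is known from random walk estimates of DM capture~\cite{Neufeld}.

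In a uniform shell $ru$ is a sum of two exponentials, so $Y_\oplus$ is elementary for any layered model. For a completely uniform earth,
\begin{equation}
Y_\oplus=\sqrt{\frac{\Gamma_0}{3\Gamma_1}}\;L\big(\RE\sqrt{3\Gamma_0\Gamma_1}\big),\quad L(x)=\coth x-\frac1x .
\label{lang}
\end{equation}
In this case we can do better by inserting Eq.~(\ref{hardy}) in Eq.~(\ref{lowJ}) before choosing $J$. Apart from a boundary term, this replaces $1/\Gamma_0$ by $1/\tilde\Gamma_0=1/\Gamma_0+4/(5\Gamma_2)$. Taking $J$ from Eq.~(\ref{ode}) with $\tilde\Gamma_0$, we obtain
\begin{equation}
2+\frac1{Y_\oplus}\le\frac4{a_k}\le\frac94+\frac1{\tilde Y_\oplus}-\frac{12}{5\Gamma_2\RE},
\label{unif}
\end{equation}
where $\tilde Y_\oplus$ is Eq.~(\ref{lang}) with $\Gamma_0\to\tilde\Gamma_0$.

Finally, the bounds meet as $k\to0$, for any profile. In this limit $\Gamma_0/k\to\sum_in_i\sigma_i\xi_i$, where $\xi_i=1+\beta_i\ln\beta_i/(1-\beta_i)$ and $\beta_i=(1-y_i)^2/(1+y_i)^2$, while $\Gamma_1$ and $\Gamma_2$ stay positive. Then $\epsilon,\eta\to0$, and the last term of Eq.~(\ref{ric}) is $O(k^2)$. Since $(1-\zeta^k)/k$ increases to $-\ln\zeta$,
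\begin{equation}
\langle-\ln\zeta\rangle=\frac1{\pi\RE^2}\sum_iN_i\sigma_i\xi_i ,
\label{cauchy}
\end{equation}
where $N_i$ is the total number of nuclei of type $i$. This is a form of the known invariance of the mean path length of a random walk~\cite{Bardsley,Blanco}.

\section{Recoil Spectrum and Up-Down Asymmetry}

We turn now to the detector. For $N_T$ target nuclei of mass $m_T$, mass number $A$ and reduced mass $\mu_T$, the rate of recoils in the direction $\hat q$ is~\cite{Gondolo}
\begin{equation}
\frac{d^2R}{dE_Rd\Omega_q}=\kappa\int\delta(\vec v\cdot\hat q-\vm)\,f(\RE\hat n,\vec v)\,d^3v .
\label{rate}
\end{equation}
Here $\kappa=N_Tn_Xm_T\sigma_pA^2/(4\pi\mu_p^2)$, $n_X$ is the halo number density, and $E_R=c\,\vm^2$ with $c=2\mu_T^2/m_T$. From now on the halo distribution $f_0(\vec v)$ is an arbitrary integrable function with bounded support. A bar denotes the uniform average over the position $\hat n$ of the detector. By spherical symmetry, this is the same as averaging over the orientations of the halo.

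We use two observables. The first is the spectrum of recoils that point straight down,
\begin{equation}
S(E_R)=4\pi\,\overline{\frac{d^2R}{dE_Rd\Omega_{-n}}}=2\pi\kappa\int_{v>\vm}\frac{f_0(\vec v)}{v}\,d^3v .
\label{S}
\end{equation}
The second equality holds because only particles moving downward can produce such a recoil, and they have not met the earth yet. Thus $S$ is the total spectrum that a transparent earth would give, and it can be measured even if the earth is opaque. The second observable is the up-down asymmetry above a threshold $E$, with each event weighted by the cosine of its angle to the downward vertical,
\begin{equation}
B(E)=-\overline{\int_E^\infty dE_R\int d\Omega_q\,(\hat q\cdot\hat n)\frac{d^2R}{dE_Rd\Omega_q}} .
\label{B}
\end{equation}

The angular integral is
\begin{equation}
\int d\Omega_q\,(\hat q\cdot\hat n)\,\delta(\vec v\cdot\hat q-\vm)=2\pi\vm\frac{\vec v\cdot\hat n}{v^3}
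\end{equation}
for $v>\vm$, and zero otherwise. Integrating over $E_R$ from $E$ to $cv^2$, we get
\begin{equation}
B(E)=-\frac{4\pi c\kappa}{3}\,\overline{\int(\vec v\cdot\hat n)\,f\,\Big[1-\Big(\frac{E}{cv^2}\Big)^{3/2}\Big]_+d^3v},
\label{flux}
\end{equation}
where $[x]_+=\max(x,0)$. This is a net flux into the earth, in which each particle carries a weight that depends only on its speed. For the incoming particles $f=f_0$, and the average of $[-\vec v\cdot\hat n]_+$ is $v/4$. They contribute
\begin{align}
G(E)&=\frac{\pi c\kappa}{3}\int vf_0\Big[1-\Big(\frac{E}{cv^2}\Big)^{3/2}\Big]_+d^3v\nonumber\\
&=\frac16\int_E^\infty\Big[1+\frac12\Big(\frac{E}{E'}\Big)^{3/2}\Big]S(E')\,dE' .
\label{G}
\end{align}
The second line is checked by inserting Eq.~(\ref{S}) and integrating over $E'$ from $E$ to $cv^2$. The outgoing particles are the same particles with $v^2$ replaced by $\zeta v^2$, and $\zeta$ is independent of $v$. Therefore
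\begin{equation}
\boxed{\;B(E)=G(E)-\big\langle G(E/\zeta)\big\rangle\;}
\label{main}
\end{equation}
This is our central result. Together with Eq.~(\ref{G}), it gives the asymmetry in terms of the measured downward spectrum. Neither $n_X$ nor $f_0$ appears. The right-hand side involves only recoil energies above $E$, so the relation can be used with any threshold.

Several consequences are immediate. Since $G$ decreases, $B(E)\ge0$. Moreover $B(0)=0$, so the excess of downward recoils at high energy is compensated exactly by an excess of upward recoils at low energy. The spectrum of the asymmetry must change sign. We also have a ceiling. Let $D=-dG/dE$. The first line of Eq.~(\ref{G}) gives
\begin{equation}
D(E)=\frac{\pi\kappa}{2}\int_{v>\vm}\frac{\vm}{v^2}f_0\,d^3v\le\frac{S(E)}4 ,
\end{equation}
with $\vm=\sqrt{E/c}$. Hence $G\le N/4$, where $N(E)=\int_E^\infty S\,dE'$. As $S$ decreases, $G(E)-G(E/\zeta)$ is bounded both by $N/4$ and by $ES(1-\zeta)/(4\zeta)$. Averaging these two bounds with weights $1-\zeta$ and $\zeta$, and using Eq.~(\ref{ceil}) with $k=1$, we find
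\begin{equation}
0\le B(E)\le\frac{\eta}{1+2\eta}\,\big[N(E)+E\,S(E)\big]
\label{Bceil}
\end{equation}
for every halo and every cross section.

The relation is simplest for moments. We multiply Eq.~(\ref{main}) by $kE^{k-1}$ and integrate, which amounts to weighting each event in Eq.~(\ref{B}) by $E_R^k$. This gives
\begin{equation}
{\cal A}_k\equiv\frac{\int_0^\infty kE^{k-1}B(E)\,dE}{\int_0^\infty E^kS(E)\,dE}=\frac{k+1}{2(2k+3)}\,a_k .
\label{Ak}
\end{equation}
These ratios depend only on $m_X$, $\sigma_p$ and the earth, and Eq.~(\ref{bounds}) encloses all of them. The energy-weighted asymmetry ${\cal A}_1=a_1/5$ is one fifth of the fraction of energy that DM deposits in the earth. Similarly, the weight $1/E$ gives $G(0)\langle-\ln\zeta\rangle$, so by Eq.~(\ref{cauchy})
\begin{equation}
\frac1{N(0)}\int_0^\infty B(E)\frac{dE}{E}=\frac{1}{6\pi\RE^2}\sum_iN_i\sigma_i\xi_i .
\end{equation}
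This sum rule is linear in $\sigma_p$ to all orders. For an opaque earth, however, much of the integral comes from very low energies.

The moments also determine $B$ at a finite threshold. Suppose that $S(E)>0$ and write $B(E)=\langle(1-\zeta)\phi(\zeta)\rangle$, where
\begin{equation}
\phi(\zeta)=\frac{G(E)-G(E/\zeta)}{1-\zeta}.
\end{equation}
This function is continuous and positive on $[0,1]$, with end values $G(E)$ and $ED(E)$. For any $\varepsilon>0$ there is a polynomial $P$ with $|\phi-P|\le\varepsilon$. Writing $(1-\zeta)P(\zeta)=\sum_{k=1}^Kc_k(1-\zeta^k)$, we have
\begin{equation}
\Big|B(E)-\sum_{k=1}^Kc_ka_k\Big|\le\varepsilon\,a_1 .
\label{poly}
\end{equation}
With Eq.~(\ref{bounds}), this gives a prediction with a guaranteed error for any mass and any profile.

For light DM in a uniform earth the answer can be written explicitly. Let $\tau=\Gamma\RE$ be the optical radius, $y=\max_iy_i$, and $\gamma=2\sum_in_i\sigma_iy_i/\Gamma$ the leading-order fractional energy loss per collision. The expansion $L(x)=\sum_{j\ge1}2x/(x^2+j^2\pi^2)$ shows that $|xL'/L|\le1$. The $O(y)$ corrections to $\Gamma_0$ and $\Gamma_1$ therefore change Eq.~(\ref{lang}) by a relative amount $O(y)$ at every $\tau$. Equation~(\ref{bounds}) then gives $a_k=a_k^*[1+O(\sqrt y)]$ uniformly in $\tau$, where
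\begin{equation}
a_k^*=4\sqrt{\frac{k\gamma}3}\,L\big(\tau\sqrt{3k\gamma}\big)=\frac8{3\tau}\sum_{j\ge1}\frac{k}{k+\lambda_j}
\end{equation}
and $\lambda_j=j^2\pi^2/(3\gamma\tau^2)$. Equivalently, $a_k^*=\int_0^1(1-\zeta^k)w(\zeta)d\zeta$ with the positive weight $w=(8/3\tau)\sum_j\lambda_j\zeta^{\lambda_j-1}$. Using $w$ in place of the true distribution in Eq.~(\ref{main}), and exchanging the integrals, we obtain
\begin{equation}
B^*(E)=\frac8{3\tau}\int_E^\infty D(E')\sum_{j\ge1}\Big(\frac{E}{E'}\Big)^{\lambda_j}dE' .
\label{theta}
\end{equation}
To justify this replacement, note that Eq.~(\ref{poly}) holds for the starred quantities too, that $a_k^*\le ka_1^*$, and that $B^*\ge a_1^*\min\phi$. At fixed halo and fixed threshold velocity it follows that
\begin{equation}
\limsup_{y\to0}\,\sup_\tau\Big|\frac{B}{B^*}-1\Big|\le\frac{2\varepsilon}{\min\phi}.
\end{equation}
Since $\varepsilon$ is arbitrary, $B/B^*\to1$ uniformly in the cross section. The two ends of Eq.~(\ref{theta}) are
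\begin{equation}
B^*\simeq
\begin{cases}
\frac43\gamma\tau\,E\,D(E), & \gamma\tau^2\ll1,\\[6pt]
\displaystyle4\sqrt{\frac{\gamma}{3\pi}}\int_E^\infty\frac{D(E')\,dE'}{\sqrt{\ln(E'/E)}}, & \gamma\tau^2\gg1 .
\end{cases}
\end{equation}
The asymmetry stays linear in $\sigma_p$ well after the earth has become opaque, and it saturates at $\tau\sim\gamma^{-1/2}$. Below this point it measures the cross section for a given mass. Above it, it measures the mass.

Let us compare with Ref.~\cite{Kouvaris}. There the speed falls to $v'=ve^{-\Delta d}$ over a distance $d$, with $2\Delta$ equal to the $\Gamma_0$ of Eq.~(\ref{G012}), and $f$ is taken to be constant along the path. But friction compresses phase space. Conservation of the flux $fv^3dv$ requires $f$ to grow by $e^{4\Delta d}$, so keeping it constant loses particles. In our observable that prescription gives one minus the chord average of $e^{-(2k+4)\Delta d}$ in place of $a_k$. Chords have the density $d/(2\RE^2)$, so
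\begin{equation}
{\cal A}_1^{\rm line}=\frac15\Big[1-\frac{2-2(1+x)e^{-x}}{x^2}\Big],\quad x=6\Gamma_0\RE .
\label{line}
\end{equation}
At small $\sigma_p$ this is three times the correct value. At large $\sigma_p$ it tends to $1/5$ for any mass, because reflection is absent.

The asymmetry used in Ref.~\cite{Kouvaris} compares only the two directions $\hat q=\mp\hat n$, and it is constrained in the same way as $B$. Its average over $\hat n$ can be computed with an isotropic halo. Weighting Eq.~(\ref{rate}) by $E_R^k$ and integrating gives a factor $[\vec v\cdot\hat q]_+^{2k+1}$. The down-minus-up difference, divided by the downward rate, is then
\begin{equation}
(2k+2)\int_0^1\mu^{2k+1}[1-\psi(\RE,\mu)]\,d\mu .
\end{equation}
This is also independent of the halo. It vanishes for $k=0$, and by Eq.~(\ref{ak}) it lies between 0 and $(k+1)a_k$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccc}
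 &\multicolumn{2}{c}{$m_X=0.1$ GeV}&\multicolumn{2}{c}{$m_X=1$ GeV}\\
$\tau$&Eq.~(\ref{unif})&Eq.~(\ref{line})&Eq.~(\ref{unif})&Eq.~(\ref{line})\\ \hline
0.1&0.0352--0.0353&0.106&0.311--0.312&0.92\\
1&0.348--0.350&1.03&2.83--2.86&7.3\\
10&2.64--2.67&8.0&9.74--10.17&19.2\\
100&4.42--4.50&19.4&10.8--11.6&20.0\\
$\infty$&4.62--4.72&20&10.9--11.7&20
\end{tabular}
\end{ruledtabular}
\caption{The asymmetry ${\cal A}_1$ in percent at the surface of a uniform earth with oxygen nuclei of mass 14.9 GeV. The intervals are our bounds, rounded outward. The other columns follow from the prescription of Ref.~\cite{Kouvaris}. For a density of $5.5\,\mathrm{g/cm^3}$ with $48\%$ oxygen by mass, $\tau=1$ corresponds to $\sigma_p\simeq5.1\times10^{-35}\,\mathrm{cm^2}$ at 0.1 GeV and $1.6\times10^{-35}\,\mathrm{cm^2}$ at 1 GeV.}
\label{tab}
\end{table}

In Table~\ref{tab} we evaluate the closed formulas for the earth model of Ref.~\cite{Kouvaris}. At 0.1 GeV we have $\epsilon=0.0106$ and $\eta=0.0667$, so the left-hand side of Eq.~(\ref{gap}) is below $2.5\%$ at every cross section. At 1 GeV it is below $11\%$, and the sharper Eq.~(\ref{unif}) gives at most $7\%$ for the entries shown. For any earth with density between 2.6 and $13\,\mathrm{g/cm^3}$ and mass-weighted mean mass number above 20 at every radius, Eq.~(\ref{gap}) gives about $6\%$ at 0.1 GeV.

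A measured ${\cal A}_1$ therefore restricts $\sigma_p$, at given $m_X$, with no assumption on the speeds or on the fraction of DM that the particle makes up. One side of this restriction needs almost no geology. Using $a_1\le4Y_\oplus$, the second inequality in Eq.~(\ref{Ymax}), and $m_i\simeq A_im_u$ with $m_u$ the atomic mass unit, we get
\begin{equation}
{\cal A}_1\le\frac25\,\frac{m_X^3}{\mu_p^2m_u^2}\,\frac{M_\oplus}{\pi\RE^2}\,\sigma_p .
\end{equation}
This is a lower limit on $\sigma_p$ that involves only the mass $M_\oplus$ and the radius of the earth. It is approached for light DM and small cross sections.

We next restore the depth of the detector. Let $\RE$ be the radius at which it sits, and let $t<1/2$ be the vertical optical depth of a spherical shell of rock and air above it. We may again take the halo to be isotropic. Both integrals in Eq.~(\ref{Ak}) are then fixed by $\psi$ at the detector, so the new ratio ${\cal A}_k^{(t)}$ is still independent of the halo. A ray that arrives with cosine $-\mu$ has crossed an optical depth of at most $t/\mu$, so $1-t/\mu\le\psi(-\mu)\le1$. The denominator is proportional to $\int_0^1\mu^{2k+1}\psi(-\mu)d\mu$, and is reduced by a fraction of at most $2t$. For the numerator, let $h(\mu)\in[0,1]$ be the mean of $1-\zeta^k$ for one passage through the inner sphere that starts with cosine $-\mu$. Then $a_k=2\int_0^1\mu h\,d\mu$ is replaced by $2\int_0^1\mu h\psi(-\mu)\,d\mu$, which is smaller by at most $2t\int_0^1h\,d\mu$. Since $\int_0^\mu h\le\mu$, we have $(\int_0^1h\,d\mu)^2\le a_k$. Hence
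\begin{equation}
1-\frac{2t}{\sqrt{a_k}}\le\frac{{\cal A}_k^{(t)}}{{\cal A}_k}\le\frac1{1-2t}.
\end{equation}
For 1.6 km of rock at $2.7\,\mathrm{g/cm^3}$, $t\simeq1.2\times10^{-4}\tau$. The correction to Table~\ref{tab} is then below $1\%$ for $\tau\le10$, and at most about $5\%$ at $\tau=100$.

It remains to see how the averages can be measured. For a surface detector, $S$ can be taken from a cone of half-angle $\theta_c$ around the downward vertical. Upward particles cannot contribute to this cone when $\vm>v_{\max}\sin\theta_c$, where $v_{\max}$ is the largest DM speed. The average over $\hat n$ is largely done by the rotation of the earth. The local rates are linear in $f_0$ and covariant under rotations, so a multipole $\ell$ of the halo produces only a multipole $\ell$ in $\hat n$. For an arbitrary halo, daily averages at $M$ sites placed at the Gauss-Legendre latitudes cancel all multipoles with $1\le\ell\le2M-1$. For $M=2$ these latitudes are $\pm35.3^\circ$, close to those of Kamioka ($36.4^\circ$N) and Stawell ($37.1^\circ$S).

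Timing does much better if the halo is axially symmetric about the velocity $\vec v_e$ of the earth, as is any halo that is isotropic in the galactic frame. The local rates then depend only on the angle $\Theta$ between $\hat n$ and $\vec v_e$. When $\vec v_e$ is $42^\circ$ from the north pole, Kamioka sweeps $12^\circ<\Theta<95^\circ$ in one day and Stawell sweeps $86^\circ<\Theta<169^\circ$. These ranges contain all nodes of the ten-point Gauss-Legendre rule, which run from $13.1^\circ$ to $166.9^\circ$. Weighting the events according to their time can thus cancel every multipole with $1\le\ell\le19$. A halo with finer angular structure, such as a cold stream, would leave a residual.

To summarize, the stopping asymmetry averaged over the earth is fixed exactly by the downward recoil spectrum and by one distribution that is independent of the halo. We have enclosed the moments of that distribution at all opacities, for any layered earth, and found the asymmetry in closed form for light DM. The energy-weighted asymmetry still reaches several percent, but it has a ceiling of order $\sqrt{m_X/m_N}$. Its spectrum changes sign, which is a feature that a search could test.

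Some questions remain open. We have determined the average over $\hat n$, and not the daily pattern at a single site, which depends on the anisotropy of the halo. We have not made a sensitivity forecast, since the measurement needs the sense of the recoil at energies below the reach of present directional detectors. For light mediators, or for DM heavy enough that form factors matter, the distribution of $\zeta$ depends on the speed. Equation~(\ref{flux}) and the sign of $B$ survive for any interaction in the earth that does not speed the particles up, provided that Eq.~(\ref{rate}) describes the detector, but our bounds would have to be generalized. Finally, the numbers $a_k$ probe different depths for different $k$. It would be interesting to know whether they determine the density profile, which would give a halo-independent version of the tomography suggested in Ref.~\cite{Kouvaris}.

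\end{document}
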